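\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Pb}[Tm]{Problem}
\newtheorem{Dn}[Tm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tq}{\widetilde q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title[Operator-argument interpolation]{Operator-argument interpolation on noncommutative polynomial domains}
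\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Ball and Bolotnikov studied two-sided interpolation with operator argument for the noncommutative Schur-Agler class of a product of matrix balls. They worked under a convergence hypothesis on the data, which they left uncharacterized. We prove their solvability criterion and parametrization for the domain defined by an arbitrary matrix of noncommutative polynomials. We also determine the operator tuples at which the class has a continuous operator-argument evaluation, and show that the criterion holds at all of them. For products of matrix balls this characterizes the admissible tuples, gives the sharp radius of admissibility, and identifies a hypothesis that is missing from the original theorem.
\end{quote}

\section{Introduction}

\textbf{The classical setting.}
Let $F(z)=\sum F_iz^i$ be analytic on the unit disk, and let its values be contractions between Hilbert spaces $\cU$ and $\cY$. If $T_L$ and $T_R$ have spectral radius less than one, then the series
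\[
\sum_i T_L^iX_LF_i\qquad\text{and}\qquad\sum_i F_iY_RT_R^i
\]
converge for all direction operators $X_L$ and $Y_R$. The problem of prescribing these sums contains those of Nevanlinna-Pick and Carath\'eodory-Fej\'er. It is solvable exactly when a Stein equation built from the data has a positive semidefinite solution; see \cite{FFGK}.

\medskip
\textbf{Multivariable extensions.}
In several commuting variables one works with the class introduced by Agler \cite{Ag}. Ball and Bolotnikov \cite{BB05} solved the operator-argument problem for this class on every domain $\{\lambda:\|Q(\lambda)\|<1\}$ defined by a matrix polynomial $Q$. There the Taylor functional calculus replaces power series.

\medskip
\textbf{The noncommutative setting.}
For noncommuting tuples the same authors \cite{BB} returned to power series. This confined them to the \emph{structure matrices} $Q=Z_\Gamma$. These are block diagonal, and their blocks, of sizes $n_p\times m_p$, are filled with distinct indeterminates. The data in \cite{BB} are assumed \emph{admissible}, meaning that certain series converge (see Section~\ref{S:graph}). Only sufficient conditions for this are given, together with the hope that $\|Z_\Gamma(T)\|<1$ is enough. Agler and McCarthy \cite{AMP} and Ball, Marx and Vinnikov \cite{BMV} later allowed general defining functions, but they prescribe full or one-sided values at matrix points. We treat general $Q$, operator nodes and two-sided conditions together.

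Hilbert spaces are separable, except for one ultrapower in Section~\ref{S:data}. We fix an $n\times m$ matrix $Q=[q_{sr}]$ of polynomials in noncommuting indeterminates $z_1,\dots,z_d$. We call $Q$ \emph{linear} if its entries are linear forms. Let $\D_Q$ consist of all $d$-tuples $Z$ of bounded operators on a Hilbert space with $\|Q(Z)\|<1$. This domain may be unbounded, and it need not contain any tuple of matrices.

\begin{Dn}
The class $\SA_Q(\cU,\cY)$ consists of the maps $F$ that assign a contraction $F(Z):\cU\otimes\cH\to\cY\otimes\cH$ to each $Z\in\D_Q$ acting on $\cH$, in such a way that $(I\otimes V)F(Z)=F(Z')(I\otimes V)$ whenever $V$ is bounded and $VZ_j=Z_j'V$ for all $j$.
\end{Dn}

For linear $Q$ each such $F$ is given by a unique power series $\sum_vF_vz^v$ over words $v$. For $Q=Z_\Gamma$ we obtain the class of \cite{BGM,BB}; see Section~\ref{S:real}.

Write $v^\top$ for the reversal of a word $v$, and $\widetilde f$ for the polynomial $f$ with all its words reversed. Let $T$ be a $d$-tuple of operators on $\cK$, and let $Y\in\cL(\cK,\cU)$. The right value of a polynomial $p=\sum p_vz^v$ with coefficients in $\cL(\cU,\cY)$ is
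\[
(pY)^{\wedge R}(T)=\sum_vp_vYT^{v^\top}.
\]
To go beyond polynomials we use eigenvectors whose eigenvalues are operators. An \emph{eigenpair} $(Z,\xi)$ of $T$ consists of a point $Z\in\D_Q$, acting on some $\cH$, and a vector $\xi\in\cK\otimes\cH$ such that
\[
(T_j\otimes I)\xi=(I\otimes Z_j)\xi\qquad(j=1,\dots,d).
\]
The vectors $(I\otimes h^*)\xi\in\cK$, where $h\in\cH$, are called \emph{slices}. Since $(T^{v^\top}\otimes I)\xi=(I\otimes Z^v)\xi$, every polynomial $F$ satisfies
\begin{equation}\label{eig}
\big((FY)^{\wedge R}(T)\otimes I\big)\xi=F(Z)(Y\otimes I)\xi .
\end{equation}
We also need the \emph{Stein operator}, defined for $K=[K_{rr'}]\in\cL(\cK^m)$ by
\[
\Lambda_T(K)=\sum_rK_{rr}-\sum_{s,r,r'}\tq_{sr}(T)^*K_{rr'}\,\tq_{sr'}(T).
\]

\begin{Dn}
The pair $(Y,T)$ is \emph{right regular} if
\begin{enumerate}
\item[(R1)] the set $\{K\ge0:\Lambda_T(K)\le Y^*Y\}$ is bounded, and
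\item[(R2)] either $Q$ is linear or the slices span a dense subspace of $\cK$.
\end{enumerate}
\end{Dn}

For such a pair and any $F\in\SA_Q(\cU,\cY)$, Proposition~\ref{P:value} provides a bounded operator $(FY)^{\wedge R}(T)$ that satisfies \eqref{eig} for every eigenpair. When $Q$ is linear, it is also the weak Abel sum of $\sum F_vYT^{v^\top}$. (Series are always grouped by degree.) By (R2), these properties determine it.

Left evaluation is defined by duality. Put $Q^\sharp(Z)=Q(Z^*)^*$ and $F^\sharp(Z)=F(Z^*)^*$, so that $F^\sharp\in\SA_{Q^\sharp}(\cY,\cU)$. We call $(T,X)$ \emph{left regular} if $(X^*,T^*)$ is right regular for $Q^\sharp$, and then set
\[
(XF)^{\wedge L}(T)=\big[(F^\sharp X^*)^{\wedge R}(T^*)\big]^*.
\]
For a polynomial this equals $\sum T^{v^\top}XF_v$.

\begin{Pb}\label{Pb}
Let $T_L$ and $T_R$ be $d$-tuples on $\cK_L$ and $\cK_R$, and let
\[
X_L:\cY\to\cK_L,\quad Y_L:\cU\to\cK_L,\quad X_R:\cK_R\to\cY,\quad Y_R:\cK_R\to\cU
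\]
be bounded, with $(T_L,X_L)$ left regular and $(Y_R,T_R)$ right regular. Find all $F\in\SA_Q(\cU,\cY)$ such that
\[
(X_LF)^{\wedge L}(T_L)=Y_L\qquad\text{and}\qquad(FY_R)^{\wedge R}(T_R)=X_R.
\]
\end{Pb}

Let $E_{L,s}:\cK_L\to\cK_L^n$ and $E_{R,r}:\cK_R\to\cK_R^m$ be the coordinate embeddings. Put $X=[X_L^*\ \ X_R]$, $Y=[Y_L^*\ \ Y_R]$ and
\[
M_s=\begin{bmatrix}E_{L,s}&0\\0&\Col_r\tq_{sr}(T_R)\end{bmatrix},\qquad
N_r=\begin{bmatrix}\Col_s\tq_{sr}(T_L)^*&0\\0&E_{R,r}\end{bmatrix}.
\]

\begin{Tm}\label{T:main}
Let $Q$ be any matrix of noncommutative polynomials.
\begin{enumerate}
\item Problem~\ref{Pb} is solvable if and only if some $K\ge0$ in $\cL(\cK_L^n\oplus\cK_R^m)$ satisfies
\begin{equation}\label{stein}
\sum_{s=1}^nM_s^*KM_s-\sum_{r=1}^mN_r^*KN_r=X^*X-Y^*Y.
\end{equation}
\item Each such $K$ determines spaces $\Delta,\Delta_*$ and a function $\Sigma=[\Sigma_{ij}]$ in $\SA_Q(\cU\oplus\Delta_*,\cY\oplus\Delta)$. The solutions are exactly the functions
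\begin{equation}\label{lft}
F=\Sigma_{11}+\Sigma_{12}(I-\cE\Sigma_{22})^{-1}\cE\Sigma_{21}
\end{equation}
obtained from some such $K$ and some $\cE\in\SA_Q(\Delta,\Delta_*)$.
\item Suppose that $\cK_L=\{0\}$ and that the slices of $T_R$ have dense span. Then the problem is solvable if and only if $\|(X_R\otimes I)\xi\|\le\|(Y_R\otimes I)\xi\|$ for every eigenpair $(Z,\xi)$ of $T_R$.
\end{enumerate}
\end{Tm}

The next theorem shows how little regularity asks. For a Hilbert space $\cX$, an operator $\bG=\Col_r\bG_r:\cK\to\cX^m$ and a contraction $A:\cX^n\to\cX^m$, put
\[
\Theta\bG=\Col_s\sum_r\bG_r\,\tq_{sr}(T),\qquad\Phi_A(\bG)=A\,\Theta\bG .
\]
Let $\rho_Q(T)$ be the supremum, over $\cX$ and $A$, of the spectral radius of $\Phi_A$ on $\cL(\cK,\cX^m)$. By a \emph{row} we mean a polynomial $p$ with coefficients in $\cL(\cK,\C)$. We write $\|p\|_\infty=\sup_{Z\in\D_Q}\|p(Z)\|$.

\begin{Tm}\label{T:node}
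For any $Q$ and any $d$-tuple $T$ on $\cK$, the following are equivalent.
\begin{enumerate}
\item If $p_i$ is a sequence of rows with $\|p_i\|_\infty\le1$ and $\|p_i(Z)\|\to0$ for each $Z\in\D_Q$, then $p_i^{\wedge R}(T)k\to0$ for each $k\in\cK$.
\item Every vector of $\cK$ is a slice.
\item The set $\{K\ge0:\Lambda_T(K)\le I\}$ is bounded.
\item $\rho_Q(T)<1$.
\end{enumerate}
If $Q$ is linear, they are also equivalent to:
\begin{enumerate}
\item[(5)] The series $\sum F_vT^{v^\top}$ converges weakly for every $F\in\SA_Q(\cK,\C)$.
\end{enumerate}
\end{Tm}

We call such a tuple a \emph{right node}, and define left nodes by duality. Condition (1) holds whenever right evaluation at $T$ extends from polynomials to $\SA_Q(\cK,\C)$ and respects pointwise convergence. Conditions (2) and (3) make $(Y,T)$ right regular for every $Y$. So \emph{Theorem~\ref{T:main} applies, with no further hypothesis, at all tuples where a continuous evaluation exists in every direction}. For structure matrices we obtain the following.

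\begin{Tm}\label{T:graph}
Let $Q=Z_\Gamma$ and $\mu=(\sum_pm_p^2)^{1/2}$.
\begin{enumerate}
\item The tuple $T$ is a right node if and only if $(Y,T)$ is right admissible in the sense of \cite{BB} for all $\cU$, $\cY$ and $Y$.
\item If $\|Z_\Gamma(T)\|<1/\mu$, then $T$ is a right node.
\item Some $T$ with $\|Z_\Gamma(T)\|=1/\mu$ is not a right node. There are admissible right-sided data with $T_R=T$ for which \eqref{stein} has a solution $K\ge0$ but no interpolant exists.
\end{enumerate}
The same holds on the left with $\mu=(\sum_pn_p^2)^{1/2}$.
\end{Tm}

Thus the hope expressed in \cite[Section 3]{BB} is realized only for the column ball on the right and the row ball on the left. Part (3) shows that \cite[Theorem 1.9]{BB} needs an additional hypothesis. (We refer to the arXiv version throughout.) Proposition~\ref{P:nec} shows that, for one-sided data, regularity is exactly what \cite[Theorem 1.11]{BB} needs.

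The form of \eqref{stein} and the plan of Sections~\ref{S:crit}--\ref{S:univ} are taken from \cite{BB05,BB}, where the parametrization comes from Arov and Grossman \cite{AG}. The separation argument of Section~\ref{S:real} adapts those of \cite{Ag,AMII} to the trace class. Realization and polynomial approximation on operator domains are studied in \cite{AuM,Ma,Pa}, and Pascoe \cite{Pa} already dispenses with matrix points. We use realization only as a tool. Our eigenvectors resemble Popescu's Poisson kernels \cite{Po}. For the row ball and its $W^*$-analogues, operator-argument interpolation is treated in \cite{MS}.

The nearest relatives of Theorem~\ref{T:node} are \cite{AMF}, on the ordinary functional calculus, and \cite{SS,SSS}, on a spectral radius that detects similarity to a point of an operator ball. That radius differs from $\rho_Q$; see Section~\ref{S:further}. The new contributions here are the evaluation for general $Q$, the resulting scope of Theorem~\ref{T:main}, and Theorems~\ref{T:node} and~\ref{T:graph}. We do not treat the nonpolynomial defining functions that \cite{BMV} allows at matrix points.

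Section~\ref{S:real} constructs realizations. Section~\ref{S:data} constructs the evaluation and proves Theorem~\ref{T:node}. Theorem~\ref{T:main} is proved in Sections~\ref{S:crit}--\ref{S:univ}. Section~\ref{S:ex} contains the proof of Theorem~\ref{T:graph} and further examples.

\section{Conservative realizations}\label{S:real}

A \emph{colligation} is a contraction
\[
U=\begin{bmatrix}A&B\\C&D\end{bmatrix}:\cX^n\oplus\cU\to\cX^m\oplus\cY .
\]
We often suppress identity tensor factors, so that $Q(Z)$ maps $\cX^m\otimes\cH$ to $\cX^n\otimes\cH$. The transfer function of $U$ is
\[
F_U(Z)=D+CQ(Z)(I-AQ(Z))^{-1}B\qquad(Z\in\D_Q).
\]
Thus $F_U(Z)y=x$ if and only if some $g\in\cX^m\otimes\cH$ satisfies
\begin{equation}\label{feed}
U\big(Q(Z)g\oplus y\big)=g\oplus x .
\end{equation}
This relation forces $\|x\|\le\|y\|$, and it is preserved by intertwiners. Hence $F_U\in\SA_Q(\cU,\cY)$. Note that $(F_U)^\sharp$ is the transfer function of $U^*$ relative to $Q^\sharp$.

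Fix an orthonormal basis $(e_i)$ of $\cH$, and let $S^t$ denote the transpose of $S$ in this basis. To $\xi=\sum\xi_i\otimes e_i$ we attach the Hilbert-Schmidt operator $[\xi]:e_i\mapsto\xi_i$. Then $[(R\otimes S)\xi]=R[\xi]S^t$. Let $\tQ$ be the $m\times n$ matrix whose $(r,s)$ entry is $\tq_{sr}$. With $Z^t=(Z_1^t,\dots,Z_d^t)$ we have $\tQ(Z^t)=Q(Z)^t$.

Write $W^{(m)}$ for the direct sum of $m$ copies of $W$, and put
\[
\Lambda_T^*(W)=W^{(m)}-\tQ(T)W^{(n)}\tQ(T)^*.
\]
Then $\tr(W\Lambda_T(K))=\tr(\Lambda_T^*(W)K)$ if $W$ or $K$ is of trace class. Every $K\ge0$ on $\cK^m$ is the \emph{Gram matrix} $[\bG_r^*\bG_{r'}]$ of some $\bG$: take $[\bG_1\ \cdots\ \bG_m]=K^{1/2}$. For a Gram matrix,
\begin{equation}\label{gram}
\Lambda_T(K)=\bG^*\bG-(\Theta\bG)^*\Theta\bG .
\end{equation}
We shall often use Douglas' lemma \cite{Do}: $R^*R\le S^*S$ if and only if $R=US$ for a contraction $U$.

\begin{Pn}\label{P:vec}
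Let $\mathcal F$ be a family of triples $(Z,y,x)$, where $Z\in\D_Q$ acts on some $\cH$, $y\in\cU\otimes\cH$, $x\in\cY\otimes\cH$ and $\|x\|\le\|y\|$. Suppose that $\mathcal F$ is closed under finite direct sums. Suppose also that it is closed under
\[
(Z,y,x)\mapsto\big(SZS^{-1},(I\otimes S)y,(I\otimes S)x\big)
\]
whenever $SZS^{-1}\in\D_Q$. Then there is a unitary colligation $U$ with $F_U(Z)y=x$ for every triple in $\mathcal F$.
\end{Pn}

\begin{proof}
We first treat one triple. Put $T=Z^t$ and $\kappa=1-\|Q(Z)\|^2$, so that $\Lambda_T^*(I)\ge\kappa I$. Let $\mathcal C$ be the cone of selfadjoint trace class operators $L$ on $\cH$ such that $L\ge\Lambda_T(K)$ for some trace class $K\ge0$. For such $L$ and $K$ we have $\kappa\tr K\le\tr L$. Passing to weak limits of the operators $K$ therefore shows that $\mathcal C$ is closed in trace norm.

Suppose that $L_0=[y]^*[y]-[x]^*[x]$ is not in $\mathcal C$. Separation gives a bounded $W\ge0$ with $\Lambda_T^*(W)\ge0$ and $\tr(WL_0)<0$. After adding a small multiple of $I$ to $W$, we may assume that $W$ and $\Lambda_T^*(W)$ are invertible. With $V=W^{1/2}$ this gives $\|\tQ(V^{-1}TV)\|<1$, that is, $SZS^{-1}\in\D_Q$ for $S=V^t$. But then
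\[
\tr(WL_0)=\|(I\otimes S)y\|^2-\|(I\otimes S)x\|^2\ge0,
\]
a contradiction.

So $\Lambda_T(K)\le L_0$, where $K$ is the Gram matrix of a Hilbert-Schmidt operator $\bG=[g]$. By \eqref{gram} and Douglas' lemma, some contraction $U$ maps $\Col(\Theta\bG,[y])$ to $\Col(\bG,[x])$. Since $\Theta\bG=[Q(Z)g]$, this is \eqref{feed}.

Now let $\mathfrak S$ be the set of power series in the entries of an $n\times m$ matrix $w$, with coefficients in $\cL(\cU,\cY)$, that converge to a contraction at every operator matrix with $\|w\|<1$. It contains the series $D+\sum_{i\ge0}Cw(Aw)^iB$ of every colligation. By \cite[Theorem 5.3]{BGM}, every member of $\mathfrak S$ is the series of a unitary colligation. So its coefficients are contractions, and its part of degree $i$ has norm at most $\|w\|^i$.

These bounds show that $\mathfrak S$ is compact for coefficientwise weak convergence, and that evaluation at each $w$ is weakly continuous on $\mathfrak S$. Hence each triple defines a closed set $\{S\in\mathfrak S:S(Q(Z))y=x\}$. By the first part of the proof, applied to direct sums, these sets have the finite intersection property. A unitary colligation for a common element is the required $U$.
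\end{proof}

Applying this to the triples $(Z,y,F(Z)y)$, we see that \emph{every $F\in\SA_Q(\cU,\cY)$ equals $F_U$ for some unitary $U$}.

If $Q$ is linear, expanding $F_U$ gives a power series $\sum F_vz^v$. Let $S=(S_1,\dots,S_d)$ be the creation operators on the full Fock space, with vacuum $\Omega$. For small $\varepsilon>0$,
\[
F(\varepsilon S)(u\otimes\Omega)=\sum_v\varepsilon^{|v|}F_vu\otimes S^v\Omega .
\]
So $F$ determines its coefficients, and $\|F_v\|\le\varepsilon^{-|v|}\|F\|_\infty$.

\section{Regular interpolation data sets}\label{S:data}

\subsection{The evaluation map}
The definition of the right value gives
\begin{equation}\label{power}
\big((AQ(z))^i\,\bG\big)^{\wedge R}(T)=\Phi_A^i(\bG)\qquad(i\ge0).
\end{equation}

\begin{Pn}\label{P:value}
Let $(Y,T)$ satisfy {\rm(R1)}, and let $U$ be a colligation. Then the state equation
\begin{equation}\label{state}
\bG=A\,\Theta\bG+BY
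\end{equation}
has exactly one bounded solution. The operator
\begin{equation}\label{value}
(F_UY)^{\wedge R}(T):=C\,\Theta\bG+DY
\end{equation}
satisfies \eqref{eig} with $F=F_U$. For linear $Q$ it is the weak Abel sum of $\sum F_vYT^{v^\top}$. In particular, under {\rm(R2)} it depends only on $F_U$.
\end{Pn}

\begin{proof}
By (R1) and \eqref{gram} there is a constant $\beta$ such that
\begin{equation}\label{bound}
\bG^*\bG\le(\Theta\bG)^*\Theta\bG+Y^*Y\quad\Longrightarrow\quad\|\bG\|^2\le\beta .
\end{equation}
Every multiple of the difference of two solutions of \eqref{state} satisfies the hypothesis of \eqref{bound}. This proves uniqueness.

Put $\bG^{[i]}=\Phi_A^i(BY)$. Then
\[
\bG^{[0]*}\bG^{[0]}\le Y^*Y,\qquad \bG^{[i+1]*}\bG^{[i+1]}\le(\Theta\bG^{[i]})^*\Theta\bG^{[i]}.
\]
So the sum $K$ of the Gram matrices of $\bG^{[0]},\dots,\bG^{[N]}$ satisfies $\Lambda_T(K)\le Y^*Y$, and the $\bG^{[i]}$ are uniformly bounded. For $0<t<1$, the operator $\bG(t)=\sum t^i\bG^{[i]}$ solves $\bG(t)=tA\Theta\bG(t)+BY$. Hence $\|\bG(t)\|^2\le\beta$ by \eqref{bound}. Each weak limit point as $t\to1$ solves \eqref{state}. Thus a solution $\bG$ exists, and $\bG(t)\to\bG$ weakly. If $Q$ is linear, then \eqref{power} gives
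\[
\sum_v t^{|v|}F_vYT^{v^\top}=DY+tC\,\Theta\bG(t),
\]
which tends weakly to \eqref{value}.

Finally, let $(Z,\xi)$ be an eigenpair and put $g=(\bG\otimes I)\xi$. Then $(\Theta\bG\otimes I)\xi=Q(Z)g$. Applying \eqref{state} and \eqref{value} to $\xi$ yields \eqref{feed}, and hence \eqref{eig}.
\end{proof}

\subsection{Construction of eigenpairs}
In operator form, $(Z,\xi)$ is an eigenpair when $T_j[\xi]=[\xi]Z_j^t$ for all $j$. Its slices form $\ran[\xi]$. It follows that $\tQ(T)[\xi]^{(n)}=[\xi]^{(m)}Q(Z)^t$. So the trace class operator $W=[\xi][\xi]^*$ satisfies
\begin{equation}\label{weight}
\tQ(T)W^{(n)}\tQ(T)^*\le c^2W^{(m)},\qquad T_jWT_j^*\le c'W\quad(1\le j\le d)
\end{equation}
with $c=\|Q(Z)\|$ and some $c'$. There is a converse.

\begin{La}\label{L:weight}
Let $W\ge0$ be of trace class and satisfy \eqref{weight} with $c<1$. Then there is an eigenpair with $\|Q(Z)\|\le c$ such that $[\xi]$ is injective and has range $\ran W^{1/2}$.
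\end{La}

\begin{proof}
Let $V$ be the restriction of $W^{1/2}$ to $\cH=\overline{\ran}\,W$. Douglas' lemma gives bounded operators $R_j$ on $\cH$ with $T_jV=VR_j$. The first inequality in \eqref{weight} becomes
\[
V^{(m)}\big(c^2I-\tQ(R)\tQ(R)^*\big)V^{(m)*}\ge0 .
\]
Since $V^*$ has dense range, $\|\tQ(R)\|\le c$. Take $Z=R^t$ and $[\xi]=V$.
\end{proof}

\begin{proof}[Proof of {\rm(4)}$\Rightarrow${\rm(3)}$\Rightarrow${\rm(2)}$\Rightarrow${\rm(1)} and {\rm(4)}$\Rightarrow${\rm(5)} in Theorem~\ref{T:node}]
Assume (4). Let $K_i\ge0$ be a sequence with $\Lambda_T(K_i)\le I$, and write $K_i$ as the Gram matrix of $\bG^{[i]}:\cK\to\cX_i^m$. By \eqref{gram} and Douglas' lemma, $\bG^{[i]}=A_i\Theta\bG^{[i]}+B_i$ with contractions $A_i,B_i$. Regard each $\cX_i$ as a subspace of $\bigoplus\cX_i$, and put $A=\bigoplus A_i$. Then $\bG^{[i]}=(I-\Phi_A)^{-1}B_i$, so the sequence is bounded. This proves (3). Condition (5) follows from a realization of $F$, from \eqref{power}, and from the norm convergence of $\sum\Phi_A^i$.

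Assume (3). By scaling, there is $\beta>0$ such that $\sum_rK_{rr}\le\beta\lambda I$ whenever $K\ge0$, $\lambda\ge0$ and $\Lambda_T(K)\le\lambda I$. Let $P\ge0$ be of trace class on $\cK$. We claim that $P^{(m)}$ lies in the trace norm closure of the convex set
\[
\{\Lambda_T^*(W)-N:\ W,N\ge0\text{ of trace class},\ \tr W\le\beta\tr P\}.
\]
Otherwise there is a selfadjoint $K$ such that the supremum of $\tr(K\,\cdot)$ on this set is less than $\tr(KP^{(m)})$. Finiteness of the supremum forces $K\ge0$. The supremum then equals $\beta\lambda\tr P$, where $\lambda$ is the norm of the positive part of $\Lambda_T(K)$. But $\tr(KP^{(m)})=\tr(P\sum K_{rr})\le\beta\lambda\tr P$. This proves the claim.

Every selfadjoint $E$ on $\cK^m$ satisfies $E\le|E|\le(m\sum_r|E|_{rr})^{(m)}$. Applying this to the error in the approximation, we find $W,P'\ge0$ with
\begin{equation}\label{step}
\Lambda_T^*(W)\ge(P-P')^{(m)},\qquad\tr W\le\beta\tr P,\qquad\tr P'\le\tfrac14\tr P .
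\end{equation}

Fix $k\in\cK$, and choose $0<\varepsilon<1$ with $\varepsilon\beta(1+\sum\|T_j\|^2)\le\frac14$. Start with $P_0=kk^*$. Given $P_i$, take $W_i$ and $P_i'$ from \eqref{step}, and set
\[
P_{i+1}=P_i'+\varepsilon\Big(W_i+\sum_jT_jW_iT_j^*\Big).
\]
Then $\tr P_{i+1}\le\frac12\tr P_i$, so $W=\sum W_i$ is of trace class. Summing \eqref{step} gives
\[
\Lambda_T^*(W)\ge\Big(kk^*+\varepsilon W+\varepsilon\sum_jT_jWT_j^*\Big)^{(m)}.
\]
Hence $kk^*\le W$, and \eqref{weight} holds with $c^2=1-\varepsilon$ and $c'=1/\varepsilon$. Thus $k\in\ran W^{1/2}$, and $k$ is a slice by Lemma~\ref{L:weight}. This proves (2).

Finally, if $k=(I\otimes h^*)\xi$, then $p^{\wedge R}(T)k=\langle p(Z)\xi,h\rangle$ for every row $p$. So (2) implies (1).
\end{proof}

\subsection{From continuity to the spectral radius}
Put $\psi(\zeta)=(1+\zeta)/2$. Let $A:\cX^n\to\cX^m$ be a contraction, where $\cX$ need not be separable, and let $x,x'$ lie in the unit ball of $\cX^m$. For $\phi\in H^\infty(\D)$ put
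\[
f_\phi(z)=x^*\phi(AQ(z))x'.
\]
Von Neumann's inequality gives $\|f_\phi\|_\infty\le\|\phi\|_\infty$. If $\phi$ is a polynomial, then $f_\phi$ is a scalar polynomial. So we may define
\[
R_l=R_l(A,x,x')=\widetilde{f_{\psi^l}}(T)\in\cL(\cK).
\]

\begin{La}\label{L:E}
Each of the conditions {\rm(1)} and {\rm(5)} of Theorem~\ref{T:node} implies:
\begin{enumerate}
\item[(E1)] there is $\kappa$ such that $\|p^{\wedge R}(T)\|\le\kappa$ for all rows with $\|p\|_\infty\le1$;
\item[(E2)] $R_l\to0$ weakly, for all $A,x,x'$.
\end{enumerate}
\end{La}

\begin{proof}
Assume (1). If $\|p_i\|_\infty\le1$ and $\|p_i^{\wedge R}(T)\|\ge i^2$, then the rows $p_i/i$ contradict (1), because weakly null sequences are bounded. This gives (E1). For (E2), apply (1) to the rows $f_{\psi^l}e^*$, where $e\in\cK$ is a unit vector. Their norms at $Z$ are at most $\psi(\|Q(Z)\|)^l$, and their right values are $e^*R_l$.

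Assume (5). The partial sums of $\sum F_vT^{v^\top}$ are bounded linear maps on the Banach space whose unit ball is $\SA_Q(\cK,\C)$. The uniform boundedness principle gives (E1). For (E2) we use Mooney's theorem \cite{Mo}: if $h_i\in L^1(\partial\D)$ and $\lim\int\phi h_i$ exists for every $\phi\in H^\infty$, then the limit equals $\int\phi h$ for a fixed $h\in L^1(\partial\D)$. Fix $e,k\in\cK$. For $F=f_\phi e^*$, each partial sum of $\sum F_vT^{v^\top}k$ is a fixed finite combination of the Taylor coefficients of $\phi$. So the theorem applies, and $e^*R_lk=\int\psi^lh\to0$.
\end{proof}

The next proof uses a familiar peak function construction from the theory of the disk algebra.

\begin{La}\label{L:norm}
Under {\rm(E1)} and {\rm(E2)}, $\|R_l\|\to0$ for all $A,x,x'$.
\end{La}

\begin{proof}
Suppose that $\limsup\|R_l\|>\delta>0$. By (E2) there are arbitrarily large $l<l'$ with $\|R_l-R_{l'}\|>\delta$. We choose such pairs $l_j<l_j'$ inductively, and put $\phi_j=\psi^{l_j}-\psi^{l_j'}$. The set
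\[
O_j=\{\zeta\in\overline\D:|\phi_i(\zeta)|<2^{-i}\text{ for all }i<j\}
\]
is a relatively open neighborhood of $1$. So we may take $l_j$ large enough that $|\phi_j|<2^{-j}$ off $O_j$. At each point of $\overline\D$, at most one $j$ then has $|\phi_j|\ge2^{-j}$. Hence $\sum|\phi_j|\le3$.

Choose unit vectors $e_j\in\cK$ with $\|e_j^*(R_{l_j}-R_{l_j'})\|>\delta$. For any choice of signs let $p=\sum_{j\le N}\pm f_{\phi_j}e_j^*$. Von Neumann's inequality with operator coefficients, applied to the contraction $AQ(Z)$, gives $\|p\|_\infty\le3$. Averaging $\|p^{\wedge R}(T)\|^2$ over the signs, we obtain from (E1) that
\[
N\delta^2\le\sum_{j\le N}\|e_j^*(R_{l_j}-R_{l_j'})\|^2\le9\kappa^2 .
\]
This fails for large $N$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:node}]
It remains to deduce (4) from (E1) and (E2). Suppose that $\rho_Q(T)\ge1$. Direct sums show that the supremum defining $\rho_Q(T)$ is attained at some $A$. Divide $A$ by a spectral value of $\Phi_A$ of largest modulus. Then $A$ is still a contraction, and $1$ is a boundary point of the spectrum of $\Phi_A$. So there are operators $\bG^{[i]}$ of norm one with $\|\Phi_A\bG^{[i]}-\bG^{[i]}\|\to0$.

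Pass to ultrapowers along a free ultrafilter on $\mathbb N$, marked by hats. The sequence $\bG^{[i]}$ defines an operator $\bG:\widehat\cK\to\widehat\cX^m$ of norm one. It satisfies $\widehat\Phi\bG=\bG$, where $\widehat\Phi$ is formed from $\widehat A$ and $\widehat T$. Choose unit vectors $k$ and $x$ with $\gamma=x^*\bG k>0$.

Property (E1) holds for $\widehat T$ with the same $\kappa$. Indeed, a row over $\widehat\cK$ is a finite sum $\sum f_ae_a^*$ with scalar polynomials $f_a$ and orthonormal vectors $e_a$. Its supremum norm depends only on the $f_a$, and $(e_a)$ can be represented by a sequence of orthonormal systems in $\cK$.

We claim that there is a finite rank projection $P$ on $\widehat\cK$ such that
\begin{equation}\label{hump}
|p^{\wedge R}(\widehat T)k|\le\gamma/2\quad\text{for every row $p$ with $\|p\|_\infty\le1$ and $pP=0$.}
\end{equation}
If not, we can successively choose rows $p_1,p_2,\dots$ with $\|p_i\|_\infty\le1$ and $p_i^{\wedge R}(\widehat T)k>\gamma/2$, so that the coefficients of each are orthogonal to those of its predecessors. Then $p_i(Z)p_j(Z)^*=0$ for $i\ne j$, so $\|p_1+\dots+p_N\|_\infty\le\sqrt N$. Now (E1) gives $N\gamma/2\le\kappa\sqrt N$ for all $N$, which is impossible.

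By \eqref{power}, the row $x^*\psi^l(\widehat AQ(z))\bG$ has right value $x^*\psi^l(\widehat\Phi)(\bG)=x^*\bG$. Split $\bG=\bG P+\bG(I-P)$ in this row. By \eqref{hump}, the second part contributes at most $\gamma/2$ at $k$. For the first part, write $\bG P=\sum_{a\le N}x_ae_a^*$ with the $e_a$ orthonormal. Its contribution at $k$ is $\sum_ae_a^*\widehat{R_{l,a}}\,k$, where $R_{l,a}=R_l(\widehat A,x,x_a)\in\cL(\cK)$. Therefore
\[
\sum_{a\le N}\|R_l(\widehat A,x,x_a)\|\ge\gamma/2\qquad\text{for every }l .
\]
This contradicts Lemma~\ref{L:norm}.
\end{proof}

\section{The solvability criterion}\label{S:crit}

We return to Problem~\ref{Pb}. Let $\Theta_R$ be the map $\Theta$ for $Q$ and $T_R$, and let $\Theta_L$ be the one for $Q^\sharp$ and $T_L^*$. Explicitly,
\[
\Theta_L\bH=\Col_r\sum_s\bH_s\,\tq_{sr}(T_L)^*\qquad(\bH:\cK_L\to\cX^n).
\]
Let $U$ be a unitary colligation. By Proposition~\ref{P:value}, applied to $U$ and to $U^*$, the equations
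\begin{equation}\label{states}
\bG=A\,\Theta_R\bG+BY_R,\qquad\bH=A^*\Theta_L\bH+C^*X_L^*
\end{equation}
have unique solutions. We collect them in the operator
\[
\bT_U=[\bH_1\ \cdots\ \bH_n\ \ \bG_1\ \cdots\ \bG_m]:\cK_L^n\oplus\cK_R^m\to\cX .
\]

\begin{La}\label{L:key}
Let $U$ be a unitary colligation, and let $\bT:\cK_L^n\oplus\cK_R^m\to\cX$ be bounded. Then
\begin{equation}\label{key}
U\begin{bmatrix}\Col_s\bT M_s\\Y\end{bmatrix}=\begin{bmatrix}\Col_r\bT N_r\\X\end{bmatrix}
\end{equation}
if and only if $\bT=\bT_U$ and $F_U$ solves Problem~\ref{Pb}.
\end{La}

\begin{proof}
Call the entries of $\bT$ again $\bH_s$ and $\bG_r$. Then $\Col_s\bT M_s=[\bH\ \ \Theta_R\bG]$ and $\Col_r\bT N_r=[\Theta_L\bH\ \ \bG]$. Since $U$ is unitary, the two block columns of \eqref{key} are equivalent to
\[
U^*\begin{bmatrix}\Theta_L\bH\\X_L^*\end{bmatrix}=\begin{bmatrix}\bH\\Y_L^*\end{bmatrix},\qquad
U\begin{bmatrix}\Theta_R\bG\\Y_R\end{bmatrix}=\begin{bmatrix}\bG\\X_R\end{bmatrix}.
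\]
The top rows are \eqref{states}. Given these, the bottom rows are the interpolation conditions, by \eqref{value}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{T:main}{\rm(1)}]
Write a solution as $F_U$ with $U$ unitary. Then \eqref{key} holds with $\bT=\bT_U$. Multiplying each side on the left by its adjoint gives \eqref{stein} with $K=\bT_U^*\bT_U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(3)}]
Necessity follows from \eqref{eig}. Conversely, the triples $(Z,(Y_R\otimes I)\xi,(X_R\otimes I)\xi)$ formed from all eigenpairs satisfy the hypotheses of Proposition~\ref{P:vec}. For the resulting $F$, equation \eqref{eig} shows that $(FY_R)^{\wedge R}(T_R)$ and $X_R$ agree on every slice. Hence they are equal.
\end{proof}

\section{Solutions and unitary extensions}\label{S:ext}

Fix $K\ge0$ satisfying \eqref{stein}, and put $\cX_0=\overline{\ran}\,K$. By \eqref{stein}, the rule
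\[
\bV:\begin{bmatrix}\Col_sK^{1/2}M_sf\\Yf\end{bmatrix}\mapsto\begin{bmatrix}\Col_rK^{1/2}N_rf\\Xf\end{bmatrix}\qquad(f\in\cK_L\oplus\cK_R)
\]
defines an isometry from a closed subspace $\mathcal D\subset\cX_0^n\oplus\cU$ onto a closed subspace $\mathcal R\subset\cX_0^m\oplus\cY$. Let $\Delta$ and $\Delta_*$ be the orthogonal complements of $\mathcal D$ and $\mathcal R$.

\begin{La}\label{L:ext}
The solutions of the form $F_U$, with $U$ unitary and $\bT_U^*\bT_U=K$, are exactly the transfer functions of the unitary colligations that have state space $\cX_0\oplus\cX_1$ for some $\cX_1$ and extend $\bV$.
\end{La}

\begin{proof}
If $\bT_U^*\bT_U=K$, then $K^{1/2}f\mapsto\bT_Uf$ embeds $\cX_0$ isometrically in $\cX$. So we may assume that $\cX=\cX_0\oplus\cX_1$ and $\bT_U=K^{1/2}$. A colligation on such a space extends $\bV$ exactly when \eqref{key} holds with $\bT=K^{1/2}$. Both inclusions now follow from Lemma~\ref{L:key}.
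\end{proof}

The unitary extensions of $\bV$ are the operators
\begin{equation}\label{ext}
U=\bV\oplus U_1,\qquad U_1:\cX_1^n\oplus\Delta\to\cX_1^m\oplus\Delta_*\ \text{ unitary}.
\end{equation}
Such a $U_1$ exists when $\cX_1=\ell^2$. This completes the proof of Theorem~\ref{T:main}(1).

\section{The universal colligation}\label{S:univ}

Define $U_0:(\cX_0^n\oplus\cU)\oplus\Delta_*\to(\cX_0^m\oplus\cY)\oplus\Delta$ by
\[
U_0(a\oplus w_*)=(\bV P_{\mathcal D}a+w_*)\oplus P_\Delta a .
\]
This is a unitary colligation with state space $\cX_0$. Let $\Sigma$ be its transfer function.

\begin{proof}[Proof of Theorem~\ref{T:main}{\rm(2)}]
Fix $Z\in\D_Q$ and put $c=\|Q(Z)\|$. By \eqref{feed}, the relation $\Sigma(Z)(y\oplus w_*)=x\oplus w$ means that
\begin{equation}\label{univ}
U_0\big(Q(Z)g_0\oplus y\oplus w_*\big)=g_0\oplus x\oplus w
\end{equation}
for some $g_0$. If $y=0$, then $\|w\|\le c\|g_0\|$ and $\|w_*\|^2\ge(1-c^2)\|g_0\|^2+\|w\|^2$. These inequalities give $\|w\|\le c\|w_*\|$. Thus $\|\Sigma_{22}(Z)\|\le c<1$, and the inverse in \eqref{lft} exists.

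Let $U$ be as in \eqref{ext}, and put $\cE=F_{U_1}$. Suppose that \eqref{feed} holds, and write $g=g_0\oplus g_1$. Put $w=P_\Delta(Q(Z)g_0\oplus y)$ and $w_*=P_{\Delta_*}(g_0\oplus x)$. Then \eqref{univ} holds, and $U_1(Q(Z)g_1\oplus w)=g_1\oplus w_*$. Hence, at the point $Z$,
\[
x=\Sigma_{11}y+\Sigma_{12}w_*,\qquad w=\Sigma_{21}y+\Sigma_{22}w_*,\qquad w_*=\cE w .
\]
Eliminating $w$ and $w_*$ shows that $F_U$ is given by \eqref{lft}.

By Section~\ref{S:real}, $\cE$ runs through all of $\SA_Q(\Delta,\Delta_*)$ as $U_1$ varies. So \eqref{lft} describes exactly the solutions in Lemma~\ref{L:ext}. By Section~\ref{S:crit}, every solution is of this kind for some $K$.
\end{proof}

\section{Examples and special cases}\label{S:ex}

\subsection{Products of matrix balls}\label{S:graph}
Let $Q=Z_\Gamma$. Then \eqref{stein} involves only the diagonal blocks of $K$ that correspond to the blocks of $Z_\Gamma$, and it is the Stein identity of \cite{BB}. In that paper $(Y,T)$ is called \emph{right admissible} if $\sum G_vYT^{v^\top}$ converges weakly for every series $G=\Col_rG_r$ that occurs in a decomposition
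\begin{equation}\label{agler}
I-F(z)^*F(z')=G(z)^*\big(I-Z_\Gamma(z)^*Z_\Gamma(z')\big)G(z')
\end{equation}
with $F\in\SA_Q(\cU,\cY)$. We regard all the $G_r$ as mapping into one space $\cX$.

By \eqref{agler}, the vectors $(Z_\Gamma G)_vu\oplus\delta_{v,\emptyset}u$ have the same inner products as the vectors $G_vu\oplus F_vu$. So there is a colligation with
\begin{equation}\label{GF}
G=(I-AZ_\Gamma)^{-1}B,\qquad F=D+CZ_\Gamma G .
\end{equation}
Conversely, \eqref{GF} implies \eqref{agler} when the colligation is unitary. By \eqref{power}, the series in the definition of admissibility is $\sum_i\Phi_A^i(BY)$.

\begin{proof}[Proof of Theorem~\ref{T:graph}]
(1) At a right node, $\sum\Phi_A^i(BY)$ converges in norm. Conversely, suppose that $(I_\cK,T)$ is admissible with $\cY=\C$. Then \eqref{GF} gives condition (5) of Theorem~\ref{T:node}.

(2) Write $T_{sr}$ for the entries of $Z_\Gamma(T)$, and let $s,r$ below run over the indices of the $p$th block. Each column of $Z_\Gamma(T)$ has norm at most $\|Z_\Gamma(T)\|$. So for $\|\bG\|\le1$ and $\|k\|\le1$,
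\[
\|(\Theta\bG)k\|^2=\sum_p\sum_s\Big\|\sum_r\bG_rT_{sr}k\Big\|^2
\le\sum_pm_p\sum_{r,s}\|T_{sr}k\|^2\le\mu^2\|Z_\Gamma(T)\|^2 .
\]
Hence $\rho_Q(T)\le\mu\|Z_\Gamma(T)\|$.

(3) Let $S_1,\dots,S_m$ be the creation operators on the full Fock space over $\C^m$, with vacuum $\Omega$. In the first row of each block put $T_{sr}=S_r/\mu$, and let all other entries be zero. Then $\|Z_\Gamma(T)\|=1/\mu$. The operator $K=[S_rS_{r'}^*]$ is positive and nonzero, and
\[
\Lambda_T(K)=(I-\Omega\Omega^*)-\mu^{-2}\sum_pm_p^2\,I=-\Omega\Omega^*.
\]
The positive multiples of $K$ violate condition (3) of Theorem~\ref{T:node}, so $T$ is not a right node.

Now take $\cU=\cY=\C$, $\cK_L=\{0\}$, $Y_R=\Omega^*$ and $X_R=\sqrt2\,\Omega^*$. Then \eqref{stein} reads $\Lambda_T(K)=Y_R^*Y_R-X_R^*X_R$, which holds. Since $Y_RT_{sr}=0$ for all $s,r$, the pair $(Y_R,T)$ is admissible. The interpolation condition is $F_\emptyset=\sqrt2$, which no member of the class satisfies.

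The left-sided statements follow by passing to $Z_\Gamma^\sharp$.
\end{proof}

The proof of \cite[Lemma 5.2]{BB} identifies a given solution of \eqref{state} with the sum $\sum\Phi_A^i(BY)$. This can fail when \eqref{state} has several solutions, as it does in the example above. Regularity is the exact remedy.

\begin{Pn}\label{P:nec}
Let $Q=Z_\Gamma$ and $\cY=\ell^2$, and let $(Y,T)$ be right admissible. Then $(Y,T)$ is right regular if and only if the following assertion of \cite[Theorem 1.11]{BB} holds. Whenever $K\ge0$ and $X\in\cL(\cK,\cY)$ satisfy $\Lambda_T(K)=Y^*Y-X^*X$, there are $F$ and $G$ as in \eqref{agler} with $(FY)^{\wedge R}(T)=X$ and
\[
\big[(G_rY)^{\wedge R}(T)\big]^*(G_{r'}Y)^{\wedge R}(T)=K_{rr'}
\]
for all $r,r'$ in a common block.
\end{Pn}

\begin{proof}
Suppose that the pair is regular. Take $U$ from Lemma~\ref{L:ext} and $G$ from \eqref{GF}. The series $\sum\Phi_A^i(BY)$ converges weakly by admissibility. By the proof of Proposition~\ref{P:value}, its Abel sum is the solution of \eqref{state}, whose Gram matrix is $K$. This gives the assertion.

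Now suppose that the assertion holds and (R1) fails. For $i\ge1$ choose $K_i\ge0$ with $\Lambda_T(K_i)\le Y^*Y$ and $\|\sum_r(K_i)_{rr}\|\ge4^i$. Choose $X_i$ with $X_i^*X_i=Y^*Y-\Lambda_T(K_i)$, and let $F^{[i]},G^{[i]}$ be the corresponding series. Then
\[
F=\Col_i2^{-i/2}F^{[i]},\qquad G=\Col_i2^{-i/2}G^{[i]}
\]
satisfy \eqref{agler}. The $i$th component of $(GY)^{\wedge R}(T)$ has norm at least $2^{i/2}$. This contradicts admissibility.
\end{proof}

\subsection{Matrix nodes}
If $\dim\cK<\infty$, then $T$ is a right node exactly when $T^t$ is similar to a point of $\D_Q$. Indeed, such a similarity gives an eigenpair with $[\xi]$ invertible. Conversely, at a node a finite direct sum of eigenpairs gives an invertible $W$ in \eqref{weight}, and Lemma~\ref{L:weight} supplies the similarity.

For $T_R=Z^t$, $Y_R=[y]$ and $X_R=[x]$, the right condition is $F(Z)y=x$. Left conditions likewise prescribe $F(Z')^*x'=y'$. Taking direct sums, we see that Theorem~\ref{T:main} covers any finite collection of conditions of both kinds. In particular it covers the problem of \cite{AMP}.

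\subsection{Commuting nodes}
If $T$ is a commuting tuple with Taylor spectrum $\sigma(T)$, then
\[
\rho_Q(T)=\max_{\lambda\in\sigma(T)}\|Q(\lambda)\| .
\]
So $T$ is a node exactly when its spectrum lies in the scalar part of $\D_Q$.

To prove this, call the maximum $\nu$. For unit vectors $a\in\C^n$ and $b\in\C^m$ put $q=a^*Qb$. By spectral mapping, $\nu$ is the supremum of the spectral radii of the operators $q(T)$. With $\cX=\C$ and $A=ba^*$ we have $\Phi_A(be^*)=be^*q(T)$ for $e\in\cK$. Hence $\rho_Q(T)\ge\nu$.

For the reverse inequality, let $\mathfrak B$ be the unital Banach algebra generated by $T$. Every character $\chi$ of $\mathfrak B$ satisfies $\|Q(\chi(T))\|\le\nu$. The algebra $\cL(\cX^m)\widehat\otimes\mathfrak B$ acts on $\cL(\cK,\cX^m)$ by left and right multiplication, and its element $AQ(T)$ acts as $\Phi_A$. By the Bochner-Phillips theorem \cite{Le}, an element of this projective tensor product is invertible if its images under all the maps $\mathrm{id}\otimes\chi$ are invertible. Hence $\Phi_A$ has spectral radius at most $\nu$.

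\subsection{Further examples}\label{S:further}
\emph{Unitary tuples.} Let $Q=\operatorname{diag}(z_1,\dots,z_d)$. Let $T_j=\lambda(g_j)$, where $\lambda$ is the left regular representation of a countable group. For $g$ in the monoid generated by the $g_j$, let $|g|$ be its word length, and put $\omega=\lim_N\#\{g:|g|\le N\}^{1/N}$. Then
\[
\rho_Q(T)=\sqrt\omega,
\]
whereas the spectral radius of \cite{SS} equals $1$.

To see this, note that $\rho_Q(T)<c$ exactly when $T$ is a node for $Q/c$. If $c^2>\omega$ and $k\in\cK$, then $W=\sum_gc^{-2|g|}\lambda(g)kk^*\lambda(g)^*$ is of trace class, $W\ge kk^*$ and $T_jWT_j^*\le c^2W$. Lemma~\ref{L:weight}, applied to $Q/c_1$ for each $c_1>c$, gives $\rho_Q(T)\le c$. Conversely, let $\rho_Q(T)<c$. Then $\delta_e$ is a slice for $Q/c$, so some trace class $W\ge\delta_e\delta_e^*$ satisfies $T_jWT_j^*\le c^2W$. Taking traces gives $c\ge1$, and iterating gives $\langle W\delta_g,\delta_g\rangle\ge c^{-2|g|}$. Hence $\#\{g:|g|\le N\}\le c^{2N}\tr W$, and $\omega\le c^2$.

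\emph{A domain without matrix points.} Let
\[
Q=\left(\begin{bmatrix}z_1\\z_2\end{bmatrix}\begin{bmatrix}z_3&z_4\end{bmatrix}-I_2\right)\oplus\tfrac13\operatorname{diag}(z_1,\dots,z_4).
\]
At a point of $\D_Q$ the displayed product of a column and a row is invertible, which is impossible for matrices. For $T=(S_1,S_2,S_1^*,S_2^*)$ the first block of $\tQ(T)$ vanishes, so $\|\Theta\|\le2/3$ and $T$ is a right node. Theorem~\ref{T:main} applies here, while the results of \cite{AMP,BB,BMV} do not.

\emph{A regular pair on the boundary.} Let $Q=\Col_jz_j$, $T_j=S_j^*$ and $Y=\Omega^*$. Iterating $K\le\sum S_jKS_j^*+\Omega\Omega^*$ gives $K\le I$, so the pair is right regular. The tuple $T$ is not a node, since $K=\sum_{|v|<N}S^v(S^v)^*$ has norm $N$ and satisfies $\Lambda_T(K)\le I$.

\end{document}
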